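# The expectile process on the whole unit interval: necessary and sufficient conditions for weak convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zwingmann and Holzmann proved that, under a finite second moment, the empirical expectile process converges in the hypi-semimetric on compact subintervals of (0,1). We strengthen the topology to Skorokhod's M₁ and remove the restriction to compact subintervals. For every nondegenerate distribution with finite mean and a broad class of weights, we give necessary and sufficient conditions for convergence on the whole unit interval in the hypi, M₁, uniform and $L^p$ topologies. No density, continuity or regular variation is assumed.

## 1. Setting and previous results

Let $Y,Y_1,Y_2,\dots$ be i.i.d. and nondegenerate, with finite mean $m$ and distribution function $F$. Write $S=1-F$, let $Q$ be the left-continuous quantile function, and let $y_-<y_+$ be the essential infimum and supremum of $Y$. Put
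$$I_\tau(x,y)=\tau(y-x)_+-(1-\tau)(x-y)_+ .$$
The expectile $\mu(\tau)$, $0<\tau<1$, is the solution $x$ of $E I_\tau(x,Y)=0$. A subscript $n$ denotes the version of a quantity computed from the empirical distribution function $F_n$. The expectile process is
$$R_n=\sqrt n\,(\mu_n-\mu).$$

Define
$$c(\tau,x)=\tau S(x)+(1-\tau)F(x),\qquad c(\tau)=c(\tau,\mu(\tau)),\qquad \xi_\tau=I_\tau(\mu(\tau),\cdot)/c(\tau).$$
The function $c(\tau)$ is càdlàg, with countable jump set
$$J=\{\tau\ne\tfrac12:\ P(Y=\mu(\tau))>0\}.$$
When $EY^2<\infty$, let $\|\cdot\|$ be the norm of $L^2(F)$, let $W$ be the isonormal Gaussian process on $L^2(F)$, and set
$$G(\tau)=W(\xi_\tau),\qquad \sigma(\tau)=\|\xi_\tau\|.$$
We use the version for which $Z=cG$ is continuous.

The best previous functional limit theorems known to me assume $EY^2<\infty$ and concern a fixed interval $[\tau_l,\tau_u]\subset(0,1)$.

* Holzmann and Klar [HK, Theorem 8] prove $R_n\Rightarrow G$ uniformly when $F$ is continuous near $[\mu(\tau_l),\mu(\tau_u)]$. They also show that $R_n(\tau)$ has a non-normal limit for $\tau\in J$ [HK, Theorem 7]. Recent work such as [LS] retains the compact interval and the continuity assumption.
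* Zwingmann and Holzmann [ZH] allow atoms and prove $R_n\Rightarrow G$ in the hypi-semimetric of [BSV]. Their journal version assumes continuity at the boundary points. Some such condition is needed: if $\tau_l\in J$, hypi-convergence to $G$ would force a normal limit for $R_n(\tau_l)$.

For levels tending to one, [DGS] gives Gaussian approximations in a heavy-tailed model. For the *quantile* process, Beare and Kaji [BK] show that convergence in $L^1(0,1)$ holds exactly when $Q$ is locally absolutely continuous and $\int\sqrt{FS}\,dx<\infty$.

## 2. New results

Call a continuous $w:(0,1)\to(0,\infty)$ *admissible* if there are $\delta_0\in(0,\frac12)$ and $b\ge0$ with the following property. On $(0,\delta_0]$, both $s\mapsto w(s)$ and $s\mapsto w(1-s)$ are nondecreasing, and both become nonincreasing after division by $s^b$. Examples are $\tau^{b_0}(1-\tau)^{b_1}$ with $b_0,b_1\ge0$, including $w=1$. Put
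$$X_n=wR_n,\qquad X=wG.$$
Functions on $(0,1)$ are extended to $0$ and $1$ by their upper limits. "Converges" means that the processes lie almost surely in the stated space and converge weakly there to some limit.

**Theorem 1.** Let $w$ be admissible.

1. $X_n$ converges in the hypi-semimetric on $[0,1]$ if and only if $EY^2<\infty$ and $X$ is a.s. bounded. This is also equivalent to $\sup|X_n|=O_P(1)$.
2. $X_n$ converges in $(D[0,1],M_1)$ if and only if $EY^2<\infty$ and $X(\tau)\to0$ a.s. at both endpoints.
3. $X_n$ converges in $C[0,1]$ if and only if the conditions in part 2 hold and $J=\emptyset$.
4. For $1\le p<\infty$, $X_n$ converges in $L^p(0,1)$ if and only if $EY^2<\infty$ and $\int_0^1(w\sigma)^p<\infty$. This is also equivalent to $\|X_n\|_{L^p}=O_P(1)$.

In each case the limit is $X$. Moreover:

5. If $EY^2<\infty$ and $\tau_l<\tau_u$ lie in $(0,1)\setminus J$, then $R_n\Rightarrow G$ in $(D[\tau_l,\tau_u],M_1)$.

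M₁ convergence is strictly stronger than hypi-convergence, so part 5 already strengthens the expectile theorem of [ZH].

The Gaussian conditions in parts 1–3 have a deterministic test. We state it at the upper endpoint. For the lower endpoint, apply it to $-Y$ and $w(1-\cdot)$. For $x,z<y_+$ put
$$f_x(y)=(y-x)_+,\qquad e_x=f_x/\|f_x\|,\qquad \Gamma(x,z)=\langle e_x,e_z\rangle .$$

**Theorem 2.** Let $EY^2<\infty$ and let $w$ be admissible. If $P(Y=y_+)>0$, then $X(\tau)\to0$ a.s. as $\tau\to1$. Otherwise define
$$x_0=m,\qquad x_{k+1}=\min\{z>x_k:\Gamma(x_k,z)=\tfrac12\},\qquad \sigma_k=\sup_{x_k\le\mu(\tau)\le x_{k+1}}w(\tau)\sigma(\tau).$$
Then $X$ is a.s. bounded near $1$ if and only if
$$\sum_k\exp(-a/\sigma_k^2)<\infty\tag{1}$$
for some $a>0$. It tends to $0$ a.s. at $1$ if and only if (1) holds for every $a>0$.

Whenever $X$ is a.s. bounded near $1$, we have $w\sigma\to0$ at $1$, and there is a constant $\lambda\ge0$ such that $\limsup_{\tau\to1}X=-\liminf_{\tau\to1}X=\lambda$ a.s.

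**Corollary 3.**

(a) If $E|Y|^r<\infty$ with $2\le r<\infty$, then $(\tau(1-\tau))^{1/2+1/r}R_n(\tau)$ converges in $(D[0,1],M_1)$. No smaller exponent works for all such $Y$. In particular, $\tau(1-\tau)R_n(\tau)$ converges in M₁ if and only if $EY^2<\infty$.

(b) The unweighted process $R_n$ hypi-converges on $[0,1]$ if and only if $Y$ is bounded and, for some $a>0$ and both signs,
$$\int_0^1\exp\Big(-a\,\frac{P(|Y-y_\pm|<t)}{t^2}\Big)\frac{dt}t<\infty .\tag{2}$$
It converges in M₁ on $[0,1]$ if and only if $Y$ is bounded and (2) holds for every $a>0$.

(c) $R_n$ converges in $L^1(0,1)$ if and only if
$$\int_1^\infty\big(E(|Y|-x)_+^2\big)^{1/2}\,\frac{dx}x<\infty .$$

For example, if the probabilities in (2) are asymptotic to $t^2\log\log(1/t)$, there is hypi-convergence but not M₁ convergence. If $P(|Y|>x)\sim x^{-2}(\log x)^{-\gamma}$, condition (c) holds exactly when $\gamma>3$. The tail condition of [BK] for quantiles holds exactly when $\gamma>2$.

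The distinction between "some $a$" and "every $a$" parallels the Chibisov–O'Reilly theory of the uniform empirical process in [CCHM]. The main additional difficulty here is that extreme sample expectiles are nonlinear statistics. Proposition 7 bounds them by the linearized process, with constant exactly one in the supremum norm. We do not treat the bootstrap or quantile results of [ZH].

### Results used without proof

Besides standard facts (Skorokhod representation, the converse central limit theorem, and the Gaussian inequalities of Anderson, Slepian and Fernique), we use the following three results.

**(H)** [BSV, Proposition 2.1]. Let $g_\wedge,g_\vee$ be the lower and upper semicontinuous hulls of a bounded $g$. Bounded functions $g_n$ hypi-converge to $g$ if and only if, at every $t$:

* all limit points of $g_n(t_n)$, for $t_n\to t$, lie in $[g_\wedge(t),g_\vee(t)]$;
* each endpoint of this interval is the limit of one such sequence.

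On a compact interval the supremum norm is hypi-continuous [BSV, Proposition 2.3].

**(M)** [W, Theorem 12.5.1]. On a compact interval, $g_n\to g$ in M₁ if and only if there is pointwise convergence on a dense set containing the endpoints, and
$$\lim_{\delta\to0}\limsup_n\sup_{t_1<t_2<t_3\le t_1+\delta}\operatorname{dist}\big(g_n(t_2),[g_n(t_1),g_n(t_3)]\big)=0 .$$
The brackets denote the segment between the two values.

**(A)** [CCHM; MvZ]. The uniform empirical processes $\alpha_n$ and Brownian bridges $\beta_n$ can be constructed on one probability space so that
$$\sup_{1/n\le v\le1-1/n}\frac{n^{1/6}|\alpha_n(v)-\beta_n(v)|}{(v(1-v))^{1/3}}=O_P(1).$$

The hypi-space is separable, and its Borel σ-field is generated by suprema and infima over rational intervals. Our processes are therefore measurable.

Replacing $Y$ by $-Y$ exchanges the two tails. It also exchanges left and right limits at jumps, which affects none of the norms or endpoint limits below. We therefore prove tail statements only at $\tau=1$. Constants $C$ may depend on $F,w,p$, and $C_K$ may also depend on $K$. The symbol $\asymp$ means equality up to such constants.

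## 3. Deterministic preliminaries

Set
$$A(x)=\int_{-\infty}^xF,\qquad B(x)=\int_x^\infty S,\qquad D=A+B,\qquad T=A/D .$$
Then $D(x)=E|Y-x|\asymp1+|x|$, and
$$E I_\tau(x,Y)=\tau B(x)-(1-\tau)A(x)=(\tau-T(x))D(x).\tag{3}$$
The derivative of (3) in $x$ is $-c(\tau,x)$ almost everywhere. Also
$$T'=(FB+SA)/D^2=c(T(x),x)/D(x).$$
Thus $T$ maps $(y_-,y_+)$ increasingly onto $(0,1)$, with inverse $\mu$. This is the representation of expectiles as quantiles due to Jones [J]. The function $\mu$ is locally Lipschitz, with càdlàg right derivative $\mu'=(D\circ\mu)/c$. The same facts hold for $F_n$ when the sample is not constant.

Put
$$Z_n(\tau)=n^{-1/2}\sum_{i\le n}I_\tau(\mu(\tau),Y_i),\qquad L_n=Z_n/c,\qquad \gamma_n=T\circ\mu_n .$$
The empirical version of (3) gives
$$Z_n(\tau)=\sqrt n\int_{\mu(\tau)}^{\mu_n(\tau)}c_n(\tau,y)\,dy\tag{4}$$
and, for a nonconstant sample,
$$Z_n(\gamma_n(\tau))=\sqrt n\,(\gamma_n(\tau)-\tau)\,D_n(\mu_n(\tau)).\tag{5}$$

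From here through Section 6, assume $EY^2<\infty$. Then $(E(Y-x)^2)^{1/2}\le CD(x)$. Write $h(x)=\|f_x\|$ and $\rho=B/h$ for $x<y_+$. Cauchy–Schwarz gives $\rho^2\le S$. Since $B'=-S$ and $h'=-B/h$, we have $\rho'=(\rho^2-S)/h\le0$. So $\rho$ is nonincreasing.

For $\tau\ge\frac12$ and $x=\mu(\tau)$, define
$$u(\tau)=S(x)+1-\tau .$$
This function is positive, decreasing and right-continuous. We have $B(x)=(1-\tau)D(x)$ and
$$I_\tau(x,y)=(2\tau-1)f_x(y)+(1-\tau)(y-x).\tag{6}$$
Hence $h/2\le\|I_\tau(x,\cdot)\|\le h+CB\le Ch$. Also $c=1-\tau+(2\tau-1)S$ and $c\ge S/2$. Therefore
$$u/3\le c\le u,\qquad \sigma\asymp \frac hu=\frac{(1-\tau)D}{\rho\,u}.\tag{7}$$

For $1\le p\le\infty$ let $\theta_p(t)=\|w\sigma\|_{L^p(t,1)}$.

**Lemma 4.** For $1-\delta_0\le t<1$,
$$\sigma(t)\,\|w\|_{L^p(t,1)}\le C\theta_p(t),\tag{8}$$
$$\|w\cdot(\mu-\mu(t))\|_{L^p(t,1)}\le C\sqrt{u(t)}\,\theta_p(t).\tag{9}$$

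*Proof.* In (7), $\rho$ and $u$ are nonincreasing, and $D(x)\asymp1+x-m$ for $x\ge m$. Thus $\sigma(\tau)\ge\sigma(t)/C$ on $[t,(1+t)/2]$. On that interval $w\ge2^{-b}w(t)$, while $w\le w(t)$ on all of $(t,1)$. This proves (8).

Let $u_j=2^{-j}u(t)$ and $t_j=\inf\{\tau\ge t:u(\tau)\le u_j\}$, with $\inf\emptyset=1$. Then $t_0=t$, $t_j\uparrow1$, and $u(t_j)\le u_j$ when $t_j<1$.

Take $t_j\le\tau<t_{j+1}$, and put $x=\mu(\tau)$ and $z=\mu(t_j)$. Since $u(\tau)>u_j/2$, one of two cases occurs.

* If $S(x)>u_j/4$, then $h(z)\ge(x-z)\sqrt{u_j}/2$.
* If $1-\tau>u_j/4$, then $D(x)\ge x-m\ge x-z$ and $S(x)\le u_j$ give $h(z)\ge h(x)\ge B(x)/\sqrt{S(x)}\ge(x-z)\sqrt{u_j}/4$.

In both cases, (7) gives $x-z\le C\sqrt{u_j}\,\sigma(t_j)$. Summing and using continuity of $\mu$,
$$\mu(\tau)-\mu(t)\le C\sum_{j:\,t_j\le\tau}\sqrt{u_j}\,\sigma(t_j).$$
Multiply by $w$, apply Minkowski's inequality, and use (8) at each $t_j$. Since $\sum_j\sqrt{u_j}\le C\sqrt{u(t)}$, (9) follows. ∎

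## 4. The interior

The function $\sqrt n(B_n-B)$ is Lipschitz with constant $\sqrt n\sup|F_n-F|=O_P(1)$. By (6), the multivariate central limit theorem and Arzelà–Ascoli, $Z_n\Rightarrow Z$ in $C(0,1)$ with the locally uniform topology.

Since $\int|F_n-F|\to0$ a.s., the differences $D_n-D$, $T_n-T$ and $\gamma_n-\mathrm{id}$ tend to zero uniformly a.s. By (5),
$$V_n:=\sqrt n(\gamma_n-\mathrm{id})\Rightarrow V:=Z/(D\circ\mu)\quad\text{in }C(0,1).$$
With $\mu(0)=y_-$ and $\mu(1)=y_+$, we have $R_n=\sqrt n(\mu\circ\gamma_n-\mu)$ and $G=\mu'V$. Thus $X_n$ is a function of $V_n$, and $X$ is a function of $V$.

In this section and in Section 7, we use a Skorokhod representation in which $V_n\to V$ locally uniformly a.s. Each $\gamma_n=\mathrm{id}+V_n/\sqrt n$ remains nondecreasing.

**Lemma 5.** Almost surely the following holds. For every $t\in(0,1)$ and $\varepsilon>0$, there is a neighbourhood of $t$ on which, for all large $n$, $X_n$ is uniformly within $\varepsilon$ of a monotone function with values between $X(t-)$ and $X(t)$.

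*Proof.* Put $v=V(t)$ and $d_\pm=\mu'(t\pm)$. Fix a small $\eta>0$, with $\eta<|v|$ if $v\ne0$. On a small neighbourhood of $t$ and for large $n$, we have $|V_n-v|\le\eta$ and
$$R_n(\tau)=\sqrt n\int_\tau^{\gamma_n(\tau)}\mu'=d_-v+(d_+-d_-)\ell_n(\tau)+O(\eta),$$
where
$$\ell_n(\tau)=\sqrt n\,\big[(\gamma_n(\tau)-t)_+-(\tau-t)_+\big].$$

* If $v>0$, then $\ell_n=\min\{V_n,\sqrt n(\gamma_n-t)_+\}$.
* If $v<0$, then $\ell_n=-\min\{|V_n|,\sqrt n(\tau-t)_+\}$.
* If $v=0$, then $|\ell_n|\le\eta$.

In the first two cases, replace $V_n$ by $v$ in the minimum. In all cases we find that $\ell_n$ is within $\eta$ of a monotone function with values between $0$ and $v$. Finally, $G(t-)=d_-v$, $G(t)=d_+v$, and $w$ is continuous. ∎

In particular, on compact subsets of $(0,1)$ the $X_n$ are eventually uniformly bounded, and
$$X_n(t_n)\to X(t)\quad\text{whenever }t_n\to t\in(0,1)\setminus J.\tag{10}$$
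Cover a compact subinterval by finitely many neighbourhoods from Lemma 5. For small $\delta$ and large $n$, the oscillation in (M) is then at most $2\varepsilon$. Taking $w=1$ proves **part 5 of Theorem 1**.

## 5. Proof of Theorem 2

Choose the version of $x\mapsto W(f_x)$ that is continuous on $\mathbb R$. By (6), there is an a.s. finite random variable $N$ such that, for $\tau\ge\frac12$ and $x=\mu(\tau)$,
$$|Z(\tau)-(2\tau-1)W(f_x)|\le NB(x).\tag{11}$$

If $P(Y=y_+)>0$, then $c\ge P(Y=y_+)/2$ on $[\frac12,1)$, while $W(f_x)$, $B(x)$ and $h(x)$ tend to zero as $x\to y_+$. Thus $X\to0$ and $w\sigma\to0$, and all assertions hold with $\lambda=0$.

Now assume $P(Y=y_+)=0$. Then $B/h\le\sqrt S\to0$, so $c\sigma\sim h$ by (6). Almost surely, as $\tau\to1$,
$$X(\tau)=w(\tau)\sigma(\tau)\big[(1+o(1))W(e_{\mu(\tau)})+o(1)\big].\tag{12}$$

**The blocks.** The function $\Gamma$ is continuous, and $\Gamma(x,z)\le\|e_x1_{(z,\infty)}\|\to0$ as $z\to y_+$. Hence the $x_k$ exist and increase to $y_+$.

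For $x<x'$, the determinant $d_{x,x'}(y,y')=f_x(y)f_{x'}(y')-f_x(y')f_{x'}(y)$ is nonnegative when $y<y'$. For $x<x'<x''$,
$$\langle f_x,f_{x'}\rangle\langle f_{x'},f_{x''}\rangle-\langle f_x,f_{x''}\rangle\|f_{x'}\|^2=\iint_{y<y'}d_{x,x'}\,d_{x',x''}\,dF\,dF\ge0 .$$
Thus $\Gamma(x,x'')\le\Gamma(x,x')\Gamma(x',x'')$. Consequently:

* two points in one block $[x_k,x_{k+1}]$ have $\Gamma\ge\frac12$;
* points in blocks whose indices differ by at least two have $\Gamma\le\frac12$.

**Upper bound.** Let $x=\alpha x_k+(1-\alpha)x_{k+1}$ with $0\le\alpha\le1$. Then $f_x\le\alpha f_{x_k}+(1-\alpha)f_{x_{k+1}}$, with equality on $[x_{k+1},\infty)$. Therefore
$$h(x)\ge\langle f_x,e_{x_{k+1}}\rangle=\tfrac12\alpha h(x_k)+(1-\alpha)h(x_{k+1}).$$
It follows that $e_x\le2\Phi_k$, where $\Phi_k=e_{x_k}+e_{x_{k+1}}$.

Set $e_x/\Phi_k=0$ on $(-\infty,x_k]$. This ratio is nondecreasing up to $x_{k+1}$. From there on it is a ratio of affine functions, hence monotone. Its total variation is at most $4$, so
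$$e_x=\int\Phi_k1_{(z,\infty)}\,d\nu(z)$$
for a signed measure $\nu$ of total variation at most $4$.

The process $z\mapsto W(\Phi_k1_{(z,\infty)})$ is a time-changed Brownian motion with total variance $\|\Phi_k\|^2=3$. Hence
$$P\Big(\sup_{x_k\le x\le x_{k+1}}|W(e_x)|>y\Big)\le2e^{-y^2/96}.$$
If (1) holds for $a$, then $\sigma_k\to0$. Borel–Cantelli and (12) give $\limsup_{\tau\to1}|X|\le\sqrt{96a}$ a.s.

**Lower bound.** If $\sup_k\sigma_k=\infty$, then (1) fails for every $a$, and the Gaussian process $X$ is not a.s. bounded near $1$. So suppose that $\sup_k\sigma_k<\infty$ and that (1) fails for $a$.

Restrict $k$ to a parity class on which the series diverges. Choose $\tau_k$ with $\mu(\tau_k)$ in block $k$ and $(w\sigma)(\tau_k)\ge\sigma_k/2$. The standard normal variables $N_k=W(e_{\mu(\tau_k)})$ have correlations at most $\frac12$. For independent standard normal $\eta,\eta_k$, Slepian's inequality gives
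$$P\big(N_k\le\sqrt{a/2}/\sigma_k\ \ \forall k\ge k_0\big)\le P\big(\eta+\eta_k\le\sqrt a/\sigma_k\ \ \forall k\ge k_0\big).$$
Conditionally on $\eta$, the probability $P(\eta_k>y-\eta)$ is at least a positive constant times $e^{-y^2}$ for all $y\ge0$. So the right side is zero for every $k_0$. By (12), $\limsup_{\tau\to1}X\ge\sqrt{a/8}$ a.s.

The two bounds prove both equivalences. They also show that boundedness implies $w\sigma\to0$.

**Constancy of the upper limit.** Expand $W$ in an orthonormal basis. Deleting finitely many coordinates changes $X$ by $O(w\sigma)=o(1)$. By Kolmogorov's zero–one law, $\limsup_{\tau\to1}X$ is a constant $\lambda$. Symmetry gives $\liminf_{\tau\to1}X=-\lambda$. ∎

## 6. The tails of the empirical process

### The linear term

**Lemma 6.** On a suitable probability space, there are random variables $\Lambda_n=O_P(1)$ and right-continuous centred Gaussian processes $G_n^\circ$ such that
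$$|L_n(\tau)-G_n^\circ(\tau)|\le\Lambda_n\sigma(\tau)\qquad(0<\tau<1).$$
The covariance of $G$ minus that of $G_n^\circ$ is positive semidefinite.

*Proof.* Use the construction (A), with $Y_i=Q(U_i)$ and $n\ge3$. Write $\bar v=\min(v,1-v)$. Every nondecreasing $g\in L^2(0,1)$ satisfies
$$|g(v)|\le\|g\|_2/\sqrt{\bar v}.\tag{13}$$
Let $\Pi_n$ replace a function by its averages on $(0,1/n]$ and on $(1-1/n,1)$. This orthogonal projection preserves integrals, monotonicity and left continuity.

Let $g$ be nondecreasing and left-continuous, with integral zero. By (13),
$$\Big|n^{-1/2}\sum_i(g-\Pi_ng)(U_i)\Big|\le\|g\|_2\sum_{i:\,\bar U_i\le1/n}\big((n\bar U_i)^{-1/2}+1\big).$$
The last sum does not depend on $g$ and has expectation $6$.

Next, $n^{-1/2}\sum_i\Pi_ng(U_i)=-\int\alpha_n\,d(\Pi_ng)$, and the measure $d(\Pi_ng)$ is concentrated on $[1/n,1-1/n]$. By (13), it gives mass at most $2\|g\|_2(n/2^j)^{1/2}$ to the set $\{2^j/n\le\bar v<2^{j+1}/n\}$. So (A) yields, uniformly in $g$,
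$$\int|\alpha_n-\beta_n|\,d(\Pi_ng)\le O_P(1)\,\|g\|_2\sum_{j\ge0}2^{-j/6}.$$

Apply these bounds to $g_\tau=\xi_\tau\circ Q$, and put $G_n^\circ(\tau)=-\int\beta_n\,d(\Pi_ng_\tau)$. The process $cG_n^\circ$ is continuous. The covariance of $G_n^\circ$ is $\langle\Pi_ng_\tau,\Pi_ng_{\tau'}\rangle$, which proves the last assertion. ∎

### Comparison with the linear term

For $K\ge1$, let $\Omega_{n,K}$ be the event that, on all of $\mathbb R$,
$$F_n\le KF,\qquad S_n\le KS,\qquad |F_n-F|\le Kn^{-1/4}\min(F,S)^{3/4}.$$
Then
$$\lim_{K\to\infty}\sup_nP(\Omega_{n,K}^c)=0.\tag{14}$$

It suffices to check this for uniform observations and the lower tail. In that case $F_n(v)/v$ is a nonnegative reverse martingale with mean one. The maximal inequalities give
$$P\Big(\sup_v \frac{F_n(v)}v>K\Big)\le\frac1K,\qquad P\Big(\sup_{v\ge v_0}\Big|\frac{F_n(v)}v-1\Big|>\varepsilon\Big)\le\frac1{nv_0\varepsilon^2}.$$
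Sum the second bound over $v_0=2^j/n$, with $\varepsilon=K2^{-(j+1)/4}$. This gives $|F_n(v)-v|\le Kn^{-1/4}v^{3/4}$ for $v\ge1/n$, outside an event of probability $C/K^2$. For $v\le1/n$, the same inequality follows from $F_n(v)\le Kv$.

**Proposition 7.** Let $1\le p\le\infty$ and $1-\delta_0\le t<1$. For $n\ge n_0(K,t)$, on $\Omega_{n,K}$,
$$\|X_n\|_{L^p(t,1)}\le(5K^2)^{1/p}\,\|wL_n\|_{L^p(t,1)}+C_K\theta_p(t).$$
Here $1/\infty=0$, and $C_K$ does not depend on $n$ or $t$.

*Proof.* **Step 1: relative errors.** For $x<y_+$, split the integral below at $x+h^2/B$. Use Hölder's inequality on the first part and $S(x+y)\le h^2/y^2$ on the second. This gives
$$\int_x^\infty S^{3/4}\le3\sqrt{B(x)h(x)}.$$
Thus $|B_n-B|\le3Kn^{-1/4}\sqrt{Bh}\le C_Kn^{-1/4}D$. The same argument in the lower tail gives $|A_n-A|\le C_Kn^{-1/4}D$.

For large $n$ we therefore have $D_n\ge D/2$ everywhere, so the sample is not constant. Since $A_n\le KA$ and $B_n\le KB$,
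$$T_n'=(F_nB_n+S_nA_n)/D_n^2\le4K^2T'.\tag{15}$$

For $\tau\ge\frac12$ and $x=\mu(\tau)$, put $\kappa=n^{1/4}\sqrt{\rho(x)}$. Then $\kappa\le\min\{n^{1/4},(nu)^{1/4}\}$, and
$$\frac{B_n}B\le\min\Big\{K,1+\frac{C_K}\kappa\Big\},\qquad \frac D{D_n}\le\min\Big\{2,1+\frac{C_K}\kappa\Big\}.\tag{16}$$
Moreover,
$$|Z_n|\le\sqrt n\big(|B_n-B|+(1-\tau)|A_n-A|\big)\le C_K\kappa h .$$
Hence
$$|L_n|\le C_K\kappa\sigma .\tag{17}$$
So multiplying $L_n$ by a relative error of order $1/\kappa$ costs only $C_K\sigma$. Put $\phi=w(|L_n|+C_K\sigma)$, with $C_K$ sufficiently large.

**Step 2: positive deviations.** Suppose $\tau>t$ and $R_n(\tau)>0$. Put $z=\mu_n(\tau)$ and $\tau'=\gamma_n(\tau)\in(\tau,1)$, so that $z=\mu(\tau')$. Since $c(\tau,\cdot)$ is nonincreasing, (3) gives
$$(z-\mu(\tau))\,c(\tau,z)\le(\tau'-\tau)D(z).$$
Also $c(\tau,z)\ge(\tau/\tau')c(\tau')$. By (5),
$$R_n(\tau)\le\frac{\tau'}\tau\,\frac{D(z)}{D_n(z)}\,L_n(\tau').$$
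Let
$$q=\frac{1-\tau}{1-\tau'}=\frac{B_n(z)}{B(z)}\,\frac{D(z)}{D_n(z)}.$$
We have $\tau'/\tau\le q$, because $\tau(1-\tau)$ decreases on $[\frac12,1)$. Admissibility gives $w(\tau)\le q^bw(\tau')$.

Apply (16) at $\tau'$, treating $\kappa\le1$ and $\kappa>1$ separately. It gives $q^{b+1}D/D_n\le1+C_K/\kappa$. With (17),
$$X_n(\tau)\le\phi(\gamma_n(\tau)).$$
Thus $\sup_{(t,1)}X_n^+\le\sup_{(t,1)}\phi$. By (15), the inverse $T_n\circ\mu$ of $\gamma_n$ is $4K^2$-Lipschitz. For $p<\infty$, a change of variables gives
$$\int_t^1(X_n^+)^p\le4K^2\int_t^1\phi^p .$$

**Step 3: negative deviations.** Write $g^-=\max(-g,0)$. Let
$$t_*=\inf\{\tau\ge\tfrac12:\ u(\tau)\le(6K)^4/n\},$$
with $\inf\emptyset=1$. For large $n$, $t_*>t$. For $t<\tau<t_*$ and $x=\mu(\tau)$, (7) gives
$$\Big|\frac{c_n(\tau,x)}{c(\tau)}-1\Big|\le3K(nu)^{-1/4}\le\min\Big\{\frac12,\frac{3K}\kappa\Big\}.$$
Since $c_n(\tau,\cdot)$ is nonincreasing, (4) implies
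$$R_n^-(\tau)\le\frac{|Z_n(\tau)|}{c_n(\tau,x)}\le\min\Big\{2,1+\frac{6K}\kappa\Big\}|L_n(\tau)|.$$
By (17), $X_n^-\le\phi$ on $(t,t_*)$.

Suppose $t_*<1$. The functions $R_n$ and $Z_n$ are continuous, $c(t_*-)\ge c(t_*)$, and $\kappa\le6K$ at $t_*$. Therefore
$$R_n^-(t_*)\le2|L_n(t_*)|\le C_K\sigma(t_*).$$
Since $\mu_n$ is nondecreasing, for $\tau\ge t_*$ we have
$$R_n^-(\tau)\le C_K\sigma(t_*)+\sqrt n\,(\mu(\tau)-\mu(t_*)).$$
Lemma 4 and $nu(t_*)\le(6K)^4$ give $\|X_n^-\|_{L^p(t_*,1)}\le C_K\theta_p(t)$.

Combine the bounds by adding $p$-th powers when $p<\infty$, and by taking their maximum when $p=\infty$. ∎

**Corollary 8.** Let $\varepsilon>0$. If $X$ is a.s. bounded near $1$, with $\lambda$ as in Theorem 2, then
$$\lim_{t\to1}\limsup_nP\Big(\sup_{(t,1)}|X_n|>\lambda+\varepsilon\Big)=0.\tag{18}$$
If $p<\infty$ and $w\sigma\in L^p(0,1)$, then
$$\lim_{t\to1}\limsup_nP\big(\|X_n\|_{L^p(t,1)}>\varepsilon\big)=0.\tag{19}$$

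*Proof.* Use Proposition 7, Lemma 6 and Anderson's inequality. For large $n$, the probability in (18) is at most
$$P(\Omega_{n,K}^c)+P(\Lambda_n>K)+P\Big(\sup_{(t,1)}|X|>\lambda+\varepsilon-C_K\theta_\infty(t)\Big).$$
By Theorem 2, $\theta_\infty(t)\to0$ and $\sup_{(t,1)}|X|\to\lambda$ a.s. Let $n\to\infty$, then $t\to1$, then $K\to\infty$, using (14).

For (19), argue in the same way, using $E\|wG_n^\circ\|_{L^p(t,1)}^p\le C\theta_p(t)^p\to0$. ∎

## 7. Proof of Theorem 1, parts 1–4

We use the representation from Section 4. Statements (18) and (19) concern only the laws of $X_n$, so they remain valid there.

**Sufficiency in parts 1–3.** Suppose $EY^2<\infty$ and $X$ is a.s. bounded. First, $X_n$ has finite limits at the endpoints. At $1$ this is clear if $y_+<\infty$. If $y_+=\infty$, then (9) with $p=\infty$ forces $w(1-)=0$. It also gives $\limsup_{\tau\to1}w\mu\le C\theta_\infty(t)$ for all $t$ near $1$, so $w\mu\to0$.

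Consider
$$\Delta_n=\sup_{3/4\le\tau<1}\Big(|X_n(\tau)|-\sup_{(2\tau-1,1)}|X|\Big)_+ .$$
By Lemma 5, the part of this supremum over any $[\frac34,t]$, $t<1$, tends to zero a.s. The rest is at most $(\sup_{(t,1)}|X_n|-\lambda)_+$. By (18), $\Delta_n\to0$ in probability.

Every subsequence therefore has a further subsequence along which $\Delta_n$ and its analogue at $0$ tend to zero a.s. Along it,
$$\limsup_n|X_n(t_n)|\le\lambda\quad\text{whenever }t_n\to1,\tag{20}$$
and likewise at $0$ with the corresponding constant.

The hulls of $X$ at $1$ are $\pm\lambda$. So Lemma 5 and (20) verify the first condition of (H) everywhere. Every hull value at a point $t$ is a limit of values $X(t_k)$ with $t_k\to t$ and $t_k\in(0,1)\setminus J$. By (10) and a diagonal argument, the second condition of (H) also holds. Hence $X_n\to X$ in probability for the hypi-semimetric.

If $X$ vanishes at both endpoints, then both constants are zero. By (20), $X_n$ is then eventually uniformly small near the endpoints, along the subsequence. Together with Lemma 5, this verifies (M) on $[0,1]$. If also $J=\emptyset$, then (10) and (20) give uniform convergence.

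**Sufficiency in part 4.** By (9), $X_n\in L^p$. Also $E\|X\|_{L^p}^p=C\int(w\sigma)^p<\infty$. On compact subintervals, (10) and bounded convergence give convergence in $L^p$. With (19) and its analogue at $0$, we obtain $\|X_n-X\|_{L^p}\to0$ in probability.

**Necessity.** Each mode of convergence implies $\|X_n\|_{L^p}=O_P(1)$, with $p=\infty$ in parts 1–3. Assume only this bound and $E|Y|<\infty$.

Since $c_n\le1$, (4) gives $|Z_n|\le|R_n|$. Thus
$$n^{-1/2}\sum_{i\le n}\psi(Y_i)=O_P(1),\qquad \psi(y)=\int_{1/3}^{2/3}I_\tau(\mu(\tau),y)\,d\tau .$$
By the converse central limit theorem, such stochastic boundedness forces $E\psi(Y)^2<\infty$. Since $|\psi(y)|\ge|y|/3-C$, we get $EY^2<\infty$.

Section 4 now applies. By (10),
$$\|X\|_{L^p}\le\liminf_n\|X_n\|_{L^p}\quad\text{a.s.}$$
Hence $P(\|X\|_{L^p}>y)\le\liminf_nP(\|X_n\|_{L^p}>y)$, so $\|X\|_{L^p}<\infty$ a.s. For $p=\infty$ this completes part 1. For $p<\infty$, Fernique's theorem gives $E\|X\|_{L^p}^p<\infty$, which completes part 4.

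Suppose $X_n$ converges in M₁. By (10), its càdlàg limit has the same finite-dimensional distributions as $X$ on a dense set. Thus $X$ has limits at both endpoints a.s. By the last assertion of Theorem 2, these limits are zero.

If the convergence is uniform, $X$ must also be continuous. It jumps a.s. at each $\tau\in J$, because $Z(\tau)$ is a nondegenerate normal variable. Hence $J=\emptyset$. ∎

## 8. Proof of Corollary 3

Realize $W$ as $W(g)=\int_0^1g(Q(1-v))\,d\beta(v)$, where $\beta$ is a Brownian motion. Then (11) gives
$$|Z(\tau)|\le\int_{\mu(\tau)}^{y_+}\big(|\beta(S(y))|+NS(y)\big)\,dy\qquad(\tau\ge\tfrac12).\tag{21}$$
If $P(Y=y_+)>0$, then $X\to0$ at $1$, and the upper-tail condition (2) holds for every $a$. In (a) and (b) we may therefore assume $P(Y=y_+)=0$.

**(a)** First let $r=2$. Then $w\le\min(\tau,1-\tau)\le c$, so $\sigma_k\le Ch(x_k)$. Since $f_{x_k}\ge f_{x_{k+1}}$,
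$$h(x_{k+1})/h(x_k)\le\Gamma(x_k,x_{k+1})=\tfrac12 .$$
Thus (1) holds for every $a$.

For $r>2$, put $\epsilon=\frac12-\frac1r$. By (7), $w/c\le CS^{-\epsilon}$. Define
$$q_j=Q(1-2^{-j}),\qquad d_j=2^{-j/r}(q_{j+1}-q_j),\qquad N_j=2^{j/2}\sup_{v\le2^{-j}}|\beta(v)|.$$
The moment assumption gives $\sum d_j^r<\infty$. The $N_j$ are identically distributed and have all moments, so $d_j(N_j+N)\to0$ a.s. For $q_j\le\mu(\tau)<q_{j+1}$, (21) gives
$$|X(\tau)|\le C\sum_{i\ge j}2^{-(i-j)\epsilon}d_i(N_i+N),$$
which tends to zero as $j\to\infty$. In both cases Theorem 1 gives M₁ convergence.

For optimality, take $S(x)=x^{-\alpha}$ for $x\ge1$, with $\alpha>r$. By (7), $\sigma(\tau)\asymp(1-\tau)^{-1/2-1/\alpha}$ near $1$. Any exponent below $\frac12+\frac1r$ makes $w\sigma$ unbounded when $\alpha$ is close to $r$.

**(b)** When $y_+<\infty$, put
$$z_k=y_+-2^{-k},\qquad p_k=S(z_k),\qquad \pi_k=4^kp_k\qquad(k\ge0).$$
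By monotonicity of $S$, the upper-tail condition (2) holds for some (respectively every) $a$ if and only if
$$\sum_ke^{-a\pi_k}<\infty\tag{22}$$
holds for some (respectively every) $a$.

*Sufficiency.* For large $k$ and $z_{k-1}\le\mu(\tau)\le z_k$, (21) and $c\ge S/2$ give
$$|G(\tau)|\le2^{2-k}\Big(\sup_{v>0}\frac{|\beta(v)|}{v\vee p_k}+N\Big).$$
By scaling and time inversion, the supremum exceeds $y/\sqrt{p_k}$ with probability at most $4e^{-y^2/2}$. If (22) holds for $a$, Borel–Cantelli gives $\limsup_{\tau\to1}|G|\le4\sqrt{2a}$. Theorem 1 now gives both sufficiency claims.

*Necessity.* Suppose $G$ is a.s. bounded near $1$. By (9), $y_+<\infty$. Hence $1-\tau=B/D\le CS$, so $u\asymp S$. Applying (9) again gives $y_+-x\le C\sqrt{S(x)}$ near $y_+$. Thus $\inf_k\pi_k>0$.

Call $k\ge1$ *good* if $\pi_{k-1}\ge\pi_k/2$ and $\pi_{k+1}\ge\pi_k/2$. From any other $k\ge1$, move to a neighbour where $\pi$ is less than half as large, and repeat. Since $\inf\pi_k>0$, this ends at an index $j$ that is good or zero, and $\pi_k\ge2^{|k-j|}\pi_j$. Moreover,
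$$\sum_{i\in\mathbb Z}\exp(-a2^{|i|}\pi_j)\le C(a)\,e^{-a\pi_j}.$$
It therefore suffices to prove (22) with the sum restricted to large good indices.

For good $k$, we have $p_{k+1}\ge p_k/8$ and $p_{k-1}\ge2p_k$. Therefore
$$h(z_k)^2\ge4^{-k-1}p_{k+1}\ge4^{-k}p_k/32 .$$
By (7), $\sigma(T(z_k))^2\ge1/(C\pi_k)$. For good $j<k$ we also have
$$\Gamma(z_j,z_k)^2\le\|e_{z_j}1_{(z_k,\infty)}\|^2\le32\,p_k/p_j .$$
Within a block of Theorem 2, $\Gamma\ge\frac12$, so $p_j\le128p_k$. Since $p_k$ at least halves at each good index, a block contains at most eight good points $z_k$. Consequently,
$$\sum_{k\text{ good, large}}e^{-Ca\pi_k}\le8\sum_l e^{-a/\sigma_l^2}.$$
Theorems 1 and 2 give both necessity claims.

**(c)** The stated condition includes $EY^2<\infty$, which is also necessary by Theorem 1. Substitute $\tau=T(x)$ and use $T'=c/D$ and (7):
$$\int_{1/2}^1\sigma(\tau)\,d\tau\asymp\int_m^{y_+}\frac{(E(Y-x)_+^2)^{1/2}}{1+|x|}\,dx .$$
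Add the corresponding formula for $-Y$ and apply part 4 of Theorem 1. ∎
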